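\documentclass{article}

\usepackage{microtype}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title{Simpler distance sensitivity oracles via vertex ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \textsl{distance sensitivity oracle} (DSO) reports the distance between two vertices of a graph after one vertex or edge has failed. Duan and Zhang proved that every non-negatively weighted directed graph has a DSO of size $O(n^2)$ with $O(1)$ query time, and that it can be built in $\tilde{O}(mn)$ time.\footnote{$\tilde{O}(\cdot)$ hides factors polynomial in $\log n$.} We give a short proof of this theorem using a different oracle. We order the vertices and split each shortest path at its highest-ranked vertex. A query then reduces to one array entry and one path minimum in a shortest path tree. The construction is deterministic and does not call any earlier DSO.
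\end{abstract}

\section{Introduction}
Consider a directed graph $G=(V,E,\omega)$ that has $n$ vertices, $m$ edges and non-negative weights. A \textsl{distance sensitivity oracle} (DSO) for $G$ receives a source $s$, a terminal $t$ and a failed vertex or edge $f$, and returns the length of a shortest path from $s$ to $t$ that avoids $f$. Such oracles let a network route around a fault without recomputing its distances. They also provide the Vickrey prices of its links \cite{HS01}.

\subsection{Existing algorithms}
Demetrescu, Thorup, Chowdhury and Ramachandran \cite{DTCR08} gave a DSO with $O(n^2\log n)$ space and constant query time. Bernstein and Karger \cite{BK08,BK09} lowered the preprocessing time to $\tilde{O}(mn)$; Ren \cite{Ren20} gives a compact account of their oracle.

Duan and Zhang \cite{DZ17} removed the remaining logarithm from the space. They partition every shortest path tree twice, into pieces of size $\log^2 n$ and of size $(\log\log n)^2$, and keep sparse tables at the separating vertices. Nested case analyses push a query down to the smallest pieces, which are handled by tabulation. To fill the tables, they first build the Bernstein--Karger oracle and then run binary searches for bottleneck vertices on top of it. We know of no other proof of their result.

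\subsection{Our contributions}
We give a simpler proof of the theorem of Duan and Zhang.

\begin{thm}\label{main}
Every directed graph with non-negative edge weights has a DSO, for vertex and edge failures, that occupies $O(n^2)$ space and answers each query in $O(1)$ time. It can be built deterministically in $\tilde{O}(mn)$ time.
\end{thm}

The idea is as follows. Rank the vertices at random, and let $p$ be the highest-ranked vertex on the shortest path from $s$ to $t$. By symmetry, suppose that $f$ comes after $p$.

If the replacement path leaves the shortest path at or after $p$, it suffices to answer the query $(p,t,f)$. We can afford to store all these answers. A path with $k$ edges needs $k$ of them, but its first vertex is its highest-ranked one only with probability $1/(k+1)$.

Otherwise the replacement path skips everything from $p$ up to the vertex $b$ where it rejoins. Now $p$ is also the highest-ranked vertex between $s$ and $b$, so the cost of this detour depends only on the pair $(s,b)$. Finding the best $b$ is a path minimum query in the shortest path tree of $s$.

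That is the whole oracle. It has no distance scales and no special treatment of failures close to $s$ or $t$. The preprocessing consists of runs of Dijkstra's algorithm, and a greedy choice replaces the random ranking. Apart from textbook algorithms, the only result we use without proof is the constant-time lowest common ancestor structure \cite{HT84}.

Several ingredients are borrowed. Bernstein and Karger \cite{BK08,BK09} used random priorities, stored answers explicitly at vertices of high priority, and introduced admissible functions. Lemma~\ref{split} is a variant of their triple path lemma. Splitting a shortest path at its highest-ranked vertex, with a greedily chosen order, is familiar from hub labelings \cite{ADGW12}. In the preprocessing, the restriction of a search to a subtree comes from \cite{DTCR08}, and the labelling rule in Lemma~\ref{labels} comes from Suurballe and Tarjan \cite{ST84}. What we add is that one split and one path minimum answer every query in quadratic space, and that the Suurballe--Tarjan labels supply the values this needs.

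\subsection{Related work}
For small integer weights, fast matrix multiplication gives DSOs with subcubic preprocessing and constant query time \cite{Ren20,KS23}; their space is stated as $\tilde{O}(n^2)$. Exact oracles are also known for two failures \cite{DP09}, and for any constant number of edge failures in undirected graphs \cite{DR22}. Harada and Izumi \cite{HI26} recently gave a simple algorithm for the related problem of listing all replacement distances from a set of sources in an unweighted directed graph.

\section{Preliminaries}
Our notation follows \cite{DP09,DZ17}.

\begin{itemize}
\item We work on a RAM with words of $\Omega(\log n)$ bits and count space in words. A distance fits in a word, and distances can be added, subtracted and compared in constant time. The input graph is simple. We discard isolated vertices, so $n\le 2m$.

\item \textbf{From now on $f$ is an edge.} This covers vertex failures too. Replace each vertex $v$ by an edge $(v^-,v^+)$ of weight $0$, and each edge $(x,y)$ by $(x^+,y^-)$. A query from $s$ to $t$ becomes a query from $s^-$ to $t^+$, and the failure of $v$ becomes the failure of $(v^-,v^+)$. Both $n$ and $m$ grow by a constant factor.

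\item For a path $P$, we write $\|P\|$ for its weight and $|P|$ for its number of edges. A path that does not exist has weight $\infty$.

\item Number the edges. Among the shortest paths from $s$ to $t$, take those with the fewest edges, and let $st$ be the one whose edge sequence is lexicographically first. Then \textsl{the part of $st$ between two of its vertices $x,y$ is $xy$}, since otherwise substituting $xy$ would improve $st$. Hence the paths leaving $s$ form a tree $T_s$.

\item $\widehat{G}$ is $G$ with every edge reversed. In $\widehat{G}$ we use the reversals of the paths $st$. They have the same subpath property, so they too form shortest path trees.

\item For $x,y$ in this order on $st$, $[x,y]$ is the vertex set of $xy$, and $[x,y)$ is the same set without $y$.

\item For a set $A$ of vertices or edges, $st\diamond A$ is a shortest path from $s$ to $t$ that uses no element of $A$. We write $st\diamond f$ for $st\diamond\{f\}$.
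\end{itemize}

We also need the following standard structure; see for instance \cite{DLW14}.

\begin{lem}[Path minima]\label{pathmin}
A tree with $k$ vertices and a key on each edge can be preprocessed in $O(k\log k)$ time and $O(k)$ space so that the smallest key on the path between two distinct vertices is found in $O(1)$ time.
\end{lem}
\begin{proof}
Start from isolated vertices and insert the edges in order of non-increasing key. Record the merges of components in a binary tree, labelling each merge with the key that caused it. Two vertices become connected when the last edge of their path is inserted. So the answer is the label of their lowest common ancestor in the binary tree. Lowest common ancestors can be found in $O(1)$ time after preprocessing in linear time and space \cite{HT84}.
\end{proof}

\section{Admissible values and the splitting lemma}

\begin{defn}
Let $p\ne b$ be a vertex of $sb$. A value $F\in[0,\infty]$ is \textbf{admissible} for $(s,p,b)$ if
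$$\|sb\diamond f\|\le F\le\|sb\diamond[p,b)\|\qquad\text{for every edge $f$ of $pb$.}$$
\end{defn}

The upper bound is itself admissible, because every edge of $pb$ has its tail in $[p,b)$. We allow other values only to speed up the preprocessing.

\begin{lem}[Splitting]\label{split}
Let $f=(u,v)$ be an edge of $st$, and let $p\in[s,u]$. For each $b\in[v,t]$, let $F_b$ be admissible for $(s,p,b)$. Then
$$\|st\diamond f\|=\min\Big\{\|sp\|+\|pt\diamond f\|,\ \min_{b\in[v,t]}\big(F_b+\|bt\|\big)\Big\}.$$
\end{lem}
\begin{proof}
The paths $sp$ and $bt$ avoid $f$, and $F_b\ge\|sb\diamond f\|$. So every term on the right is at least $\|st\diamond f\|$.

For the converse we may assume that $R=st\diamond f$ exists. If $R$ visits some $a\in[p,u]$, replace its part before $a$ by $sa$. The resulting walk is no longer than $R$, avoids $f$ and passes through $p$. Hence $\|R\|\ge\|sp\|+\|pt\diamond f\|$. Otherwise, let $b$ be the first vertex of $R$ in $[v,t]$. The part of $R$ up to $b$ avoids $[p,b)$, so $\|R\|\ge F_b+\|bt\|$.
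\end{proof}

\section{The ordering lemma}

\begin{defn}
Given a total order of $V$, the \textbf{pivot} $\pi(s,t)$ of the path $st$ is its highest-ranked vertex. A path $st$ with $s\ne t$ is \textbf{anchored} if its pivot is $s$ or $t$.
\end{defn}

We want the anchored paths to have $O(n^2)$ edges in total. This is the case $\mu\equiv1$ of the next lemma. The preprocessing will use other masses.

\begin{lem}[Ordering]\label{order}
Give each path $st$ with $s\ne t$ a positive integer mass $\mu(st)$, and let $M$ be the total mass. In $O(n^2+M)$ time we can find an order of $V$ such that
$$\sum_{st\ \mathrm{anchored}}|st|\,\mu(st)\le 2M.$$
\end{lem}

\begin{note}
A random order satisfies the inequality in expectation, since it anchors $st$ with probability $2/(|st|+1)$. The proof below only derandomizes this observation.
\end{note}

\begin{proof}
We choose the vertices one at a time, from the highest rank down. Call a path \textsl{live} while it contains no chosen vertex. For an unchosen vertex $v$, let $\alpha(v)$ be the sum of $|st|\,\mu(st)$ over the live paths with endpoint $v$, and let $\beta(v)$ be the mass of the live paths containing $v$. A path $st$ has two endpoints and more than $|st|$ vertices, so $\sum_v\alpha(v)\le2\sum_v\beta(v)$. We can therefore choose a vertex $v$ with $\alpha(v)\le2\beta(v)$.

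The paths that die in this step are exactly those with pivot $v$. Their mass is $\beta(v)$, and the anchored ones contribute $\alpha(v)$ to the sum in the lemma. Adding over all steps proves the inequality.

For the running time, initialize $\alpha$ and $\beta$ in $O(n^2)$ time by taking subtree sums in every $T_s$. Keep each $T_s$ pruned to its live paths. In each step, find $v$ by a scan, and cut off the subtree of $v$ in every pruned tree $T_s$ that contains $v$. The dying paths from $s$ are those that end in this subtree. One bottom-up pass over the subtree and one walk along $sv$ remove their contributions from $\alpha$ and $\beta$. The scans and passes take $O(n^2)$ time in total. Each non-empty walk follows a different anchored path, so the walks take $O(M)$ time.
\end{proof}

\section{An oracle with $O(n^2)$ space and $O(1)$ query time}

\subsection{Data structure}\label{ds}
By Lemma~\ref{order}, fix an order in which the anchored paths have $O(n^2)$ edges in total. We store the following for $G$, and likewise for $\widehat{G}$ with the same order.

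\begin{enumerate}[(i)]
\item The values $\|st\|$, $|st|$ and $\pi(s,t)$ for all $s,t$. Also every tree $T_s$, with preorder and postorder numbers for testing ancestry.
\item For every path $st$ whose pivot is $s$, an array that lists $\|st\diamond f\|$ for the edges $f$ of $st$ in order.
\item For every $s$, the structure of Lemma~\ref{pathmin} on $T_s$, where the edge entering $b$ has key $F(s,b)-\|sb\|$. Here $F(s,b)$ is any admissible value for $(s,\pi(s,b),b)$, or $\infty$ if $\pi(s,b)=b$.
\end{enumerate}

Parts (i) and (iii) take $O(n)$ space per source. Part (ii) takes $O(n^2)$ space by the choice of the order.

\subsection{Query algorithm}

\begin{lem}\label{query}
The data structure of Section~\ref{ds} yields any $\|st\diamond f\|$ in $O(1)$ time.
\end{lem}
\begin{proof}
Let $f=(u,v)$. This edge lies on $st$ exactly when, in $T_s$, $u$ is the parent of $v$ and $t$ is in the subtree of $v$. If it does not, return $\|st\|$. If it does, let $p=\pi(s,t)$. We may assume $p\in[s,u]$, since otherwise we ask the equivalent query $(t,s,(v,u))$ in $\widehat{G}$.

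Every subpath of $st$ that contains $p$ has pivot $p$. In particular $pt$ does, so $\|pt\diamond f\|$ is stored in (ii), at position $|pv|$ of the array of $pt$. The same holds for $sb$ whenever $b\in[v,t]$, so $F(s,b)$ is admissible for $(s,p,b)$. Let $\kappa$ be the smallest key between $u$ and $t$ in $T_s$, obtained from (iii). Since $\|st\|=\|sb\|+\|bt\|$,
$$\|st\|+\kappa=\min_{b\in[v,t]}\big(F(s,b)+\|bt\|\big).$$
By Lemma~\ref{split}, the answer is
\[
\|st\diamond f\|=\min\big\{\|sp\|+\|pt\diamond f\|,\ \|st\|+\kappa\big\}.\qedhere
\]
\end{proof}

\section{Concluding remarks}
We have proved the space and query bounds of Theorem~\ref{main}. The appendix completes the proof by building the oracle in $O(mn\log^3n)$ time.

Some form of range minimum structure is implicit in every oracle with these bounds. Take $k$ non-negative arrays $A_1,\dots,A_k$ of length $k$. Form a path $b_0\to\dots\to b_k$ of weight $0$, and add sources $s_1,\dots,s_k$ with edges $(s_i,b_j)$ of weight $A_i[j]$. For $1\le l\le r\le k$, the query $(s_i,b_r,(b_{l-1},b_l))$ returns $\min_{l\le j\le r}A_i[j]$. Thus the oracle answers range minimum queries on these arrays in linear space and constant time. Our construction shows that the tree version of this problem is all one needs beyond plain arrays.

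\appendix

\section{Preprocessing algorithm}
We run one shortest path computation for each anchored path $sv$, confined to the subtree of $v$ in $T_s$. Lemma~\ref{order} will keep the total size of these computations at $O(mn\log n)$.

\subsection{Local graphs}
For a path $sv$ with $s\ne v$, let $D(s,v)$ be the vertex set of the subtree of $v$ in $T_s$. Let $h(s,v)$ be the number of edges of $G$ whose head lies in $D(s,v)$. The \textsl{local graph} $H(s,v)$ has vertex set $D(s,v)\cup\{s\}$ and consists of these edges, with one change. If the tail $x$ of an edge is outside $D(s,v)$, we move the tail to $s$ and add $\|sx\|$ to the weight, dropping the edge if $\|sx\|=\infty$. Edges keep their identities and may become parallel. Since $|D(s,v)|\le h(s,v)$, the local graph is built in $O(h(s,v))$ time.

\begin{lem}\label{local}
Let $A$ be a set of edges of $T_s$ with heads in $D(s,v)$, and let $t\in D(s,v)$. Then $\|st\diamond A\|$ is the same in $H(s,v)$ as in $G$.
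\end{lem}
\begin{proof}
If $x\notin D(s,v)$, then $sx$ avoids $A$. So a path from $s$ to $t$ in $H(s,v)$ that avoids $A$ expands to one of equal weight in $G$. Conversely, given such a path in $G$, the edges after its last vertex outside $D(s,v)$ form a path in $H(s,v)$ that is no longer.
\end{proof}

Taking $A=\emptyset$ shows that the edges of $T_s$ in $H(s,v)$ form a shortest path tree of $H(s,v)$.

\subsection{Computing admissible values}
The next lemma uses the rule by which Suurballe and Tarjan \cite{ST84} find shortest pairs of edge-disjoint paths. The intuition is that one of two disjoint paths survives any failure. We need only two inequalities, and we prove them directly.

\begin{lem}\label{labels}
Let $H$ be a non-negatively weighted directed multigraph with $h$ edges and at most $n$ vertices, spanned by a given shortest path tree $T$ with root $s$. Let $E_b$ be the edge set of the tree path from $s$ to $b$. In $O(h\log^2n)$ time we can compute values $F(b)$ for all vertices $b$ such that, in $H$,
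$$\|sb\diamond f\|\le F(b)\le\|sb\diamond E_b\|\qquad\text{for every }f\in E_b.$$
\end{lem}
\begin{proof}
Replace each weight $\omega(x,y)$ by $\|sx\|+\omega(x,y)-\|sy\|\ge0$. This shortens every path from $s$ to $b$ by $\|sb\|$, which we add back at the end. So we may assume that all tree edges have weight $0$.

Let $T(x,y)$ be the vertex set of the path between $x$ and $y$ in $T$, ignoring directions. Define a graph $H^*$ on the vertices of $H$ as follows. For each non-tree edge $(x,y)$ and each $z\in T(x,y)$, it has an arc from $z$ to $y$ of weight $\omega(x,y)$. Let $F(b)$ be the distance from $s$ to $b$ in $H^*$.

\medskip\noindent\textsl{Lower bound.}
Fix a tree edge $f$ and put $d(y)=\|sy\diamond f\|$. As $d(s)=0$, it suffices to show $d(y)\le d(z)+\omega(x,y)$ for each arc as above. If $f\notin E_y$, then $d(y)=0$. If $f\notin E_x$, then $d(y)\le\omega(x,y)$. Otherwise $f$ lies above the lowest common ancestor of $x$ and $y$. Then we can go from $z$ to $y$ without using $f$, by descending in $T$ either to $y$, or to $x$ and then taking $(x,y)$.

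\medskip\noindent\textsl{Upper bound.}
Fix $b$ and put $\phi(x)=\min_{z\in T(x,b)}F(z)$. As $\phi(s)=0$ and $\phi(b)=F(b)$, it suffices to show $\phi(y)\le\phi(x)+\omega(x,y)$ for each edge $(x,y)\notin E_b$ of $H$. If $(x,y)$ is a tree edge, then $b$ is not in the subtree of $y$, so $T(x,b)\subseteq T(y,b)$ and $\phi(y)\le\phi(x)$. If it is a non-tree edge, let $z\in T(x,b)$ attain $\phi(x)$. Either $z\in T(y,b)$, which gives $\phi(y)\le F(z)$, or $z\in T(x,y)$, which gives $\phi(y)\le F(y)\le F(z)+\omega(x,y)$.

\medskip\noindent\textsl{Running time.}
We represent $H^*$ compactly by doubling. A \textsl{block} is a set of $2^i$ consecutive vertices on a downward path of $T$; there are $O(h\log n)$ blocks. Create a node for each block, identifying blocks of size one with the vertices. Give each larger block an incoming arc of weight $0$ from each of its two halves. Along these arcs, a block is reachable exactly from its own vertices.

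A downward path is a union of two possibly overlapping blocks. So $T(x,y)$ is a union of at most four blocks, which we find in $O(\log n)$ time using pointers to $2^i$-th ancestors. For each non-tree edge $(x,y)$, add an arc of weight $\omega(x,y)$ from each of these blocks to $y$. Distances between vertices are now the same as in $H^*$, and there are $O(h\log n)$ arcs. Dijkstra's algorithm computes $F$ in $O(h\log^2n)$ time.
\end{proof}

\subsection{Building the oracle}

\paragraph{Shortest paths.}
Compute all $\|st\|$ and $|st|$ by Dijkstra's algorithm, comparing first by weight and then by number of edges. The first edge of $st$ is the lowest-numbered edge $(s,x)$ with $\omega(s,x)+\|xt\|=\|st\|$ and $1+|xt|=|st|$. The last edge of $st$ is that same edge if $x=t$, and the last edge of $xt$ otherwise. This gives the trees of $G$ and of $\widehat{G}$ in $O(mn\log n)$ time.

\paragraph{The order.}
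Let $c(st)=h(s,t)+\widehat{h}(t,s)$, where $\widehat{h}$ is the analogue of $h$ in $\widehat{G}$. Subtree sums give all these values in $O(n^2)$ time. Subtrees of $T_s$ whose roots have the same depth are disjoint, so
$$\sum_{t\ne s}\frac{h(s,t)}{|st|}\le m\Big(1+\frac12+\dots+\frac1n\Big)$$
for every $s$. The same holds in $\widehat{G}$, and hence $\sum_{st}c(st)/|st|=O(mn\log n)$. Apply Lemma~\ref{order} with
$$\mu(st)=\Big\lceil\frac{c(st)}{K\,|st|}\Big\rceil,\qquad\text{where }K=\Big\lceil\frac{m\log n}{n}\Big\rceil.$$
The total mass is $M\le n^2+O(mn\log n)/K=O(n^2)$. So in $O(n^2)$ time we obtain an order with
\begin{equation}\label{budget}
\sum_{st\ \mathrm{anchored}}|st|\le2M=O(n^2),\qquad
\sum_{st\ \mathrm{anchored}}c(st)\le2KM=O(mn\log n).
\end{equation}
The first bound is the one required in Section~\ref{ds}. A traversal of each tree now gives the pivots and completes part (i). We describe the other two parts for $G$; the graph $\widehat{G}$ is treated in the same way.

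\paragraph{Part (ii).}
For each anchored path $sv$ with pivot $s$, let $f$ be its last edge, and run Dijkstra's algorithm from $s$ in $H(s,v)$ without $f$. By Lemma~\ref{local}, this gives $\|st\diamond f\|$ for all $t\in D(s,v)$. Every entry of (ii) arises in this way: if $st$ has pivot $s$ and contains $f=(u,v)$, then $sv$ has pivot $s$ and $t\in D(s,v)$.

\paragraph{Part (iii).}
If $\pi(s,b)\in\{s,b\}$, set $F(s,b)=\infty$. For pivot $s$ this is admissible, as no path from $s$ avoids $[s,b)$.

In the remaining case $p=\pi(s,b)$ is an inner vertex of $sb$. Then $sp$ is anchored with pivot $p$, and $b\in D(s,p)$. We apply Lemma~\ref{labels} once to $H(s,p)$, and set $F(s,b)=F(b)$ for all $b\ne p$ with $\pi(s,b)=p$. By Lemma~\ref{local}, the inequalities of Lemma~\ref{labels} also hold in $G$. The set $E_b$ consists of the edges of $pb$ and the tree edge entering $p$. Each of these has an endpoint in $[p,b)$, so for every edge $f$ of $pb$,
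$$\|sb\diamond f\|\le F(s,b)\le\|sb\diamond E_b\|\le\|sb\diamond[p,b)\|.$$
Thus $F(s,b)$ is admissible. Finally, build the structures of Lemma~\ref{pathmin} in $O(n^2\log n)$ time.

\paragraph{Total time.}
Each anchored path $st$ causes one computation on a local graph of $G$ and one on a local graph of $\widehat{G}$. Together they take $O(c(st)\log^2n)$ time. By \eqref{budget}, the whole construction takes $O(mn\log^3n)$ time, and every step is deterministic. With Lemma~\ref{query}, this proves Theorem~\ref{main}.\qed

\end{document}
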